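\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\dom}{\operatorname{dom}}

\title{A countable M-separable space whose square\\ is not M-separable, in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct in ZFC a countable zero-dimensional Hausdorff space that is M-separable (selectively separable) and whose square is not. This settles the product problem of Bella, Bonanzinga, Matveev and Tkachuk for countable spaces, where counterexamples were known only under additional set-theoretic hypotheses. The first failure can occur in any prescribed finite power. There are also two countable spaces, M-separable in all finite powers, whose product is not M-separable. In the other direction, we show that in the Miller model countable fan tightness is preserved by finite products of countable spaces. One step resembles Zdomskyy's semifilter approach to selection principles.
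\end{abstract}

\section{Introduction}

A space $X$ is \emph{M-separable}, or \emph{selectively separable}, if for every sequence $(D_m)_{m\in\omega}$ of dense subsets there are finite sets $F_m\subseteq D_m$ whose union is dense \cite{Sch}. It is \emph{H-separable} if the $F_m$ can always be chosen so that every nonempty open set meets all but finitely many of them. It is \emph{mH-separable} if this stronger conclusion holds for all \emph{decreasing} sequences of dense sets \cite{GS,BMZ}. Thus
\[
\text{H-separable}\ \Longrightarrow\ \text{mH-separable}\ \Longrightarrow\ \text{M-separable};
\]
the second implication is recalled in Section~\ref{sec:crit}. A space has \emph{countable fan tightness} if, whenever $x\in\bigcap_m\overline{A_m}$, there are finite sets $F_m\subseteq A_m$ with $x\in\overline{\bigcup_mF_m}$. Every countable space with countable fan tightness is M-separable \cite{BBMT}.

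Bella, Bonanzinga, Matveev and Tkachuk \cite{BBMT} asked in 2008 whether the product of two (countable) M-separable spaces must be M-separable.

\subsection*{Previous results}

Counterexamples have been obtained under the following hypotheses:
\begin{itemize}
\item CH or fragments of Martin's Axiom (Babinkostova \cite{Bab}, Barman and Dow \cite{BD1}, Gruenhage and Sakai \cite{GS});
\item $\mathfrak b=\mathfrak d$ (Repov\v s and Zdomskyy \cite{RZ10});
\item $\mathfrak d\le\mathfrak r$ with $\mathfrak d$ regular, and also in the Blass--Shelah model (Szewczak, Tsaban and Zdomskyy \cite{STZ}).
\end{itemize}
In the positive direction, the following products are M-separable:
\begin{itemize}
\item under PFA, the product of two countable Fr\'echet spaces (Barman and Dow \cite{BD2});
\item in the Laver model, the product of two countable H-separable spaces (Repov\v s and Zdomskyy \cite{RZ18}), which is even mH-separable (Bardyla, Maesano and Zdomskyy \cite{BMZ});
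\item in the Miller model, the product of a countable M-separable space and an M-separable space $C_p(T)$, where $T$ is separable and metrizable (Repov\v s and Zdomskyy \cite{RZ20}).
\end{itemize}

It remained open whether M-separability can consistently be preserved by finite products of countable spaces. The question is raised in \cite{RZ20}, and in 2025 Dow \cite{Dow} described the ZFC status of a counterexample as ``very much open''. The corresponding question for mH-separability is part of \cite[Question~1.5(2)]{BMZ}. The covering analogues of these properties \emph{are} consistently productive for metrizable spaces: the Menger property in the Miller model \cite{Z18}, and the Hurewicz property in the Laver model \cite{Z19}.

\subsection*{New results}

Let $\N=\{1,2,\dots\}$. A \emph{weight} is any function $w\colon\N\to\omega$.

\begin{theorem}[ZFC]\label{main}
To every weight $w$ one can assign a countable zero-dimensional Hausdorff space $X_w$ in such a way that, for every $n\ge1$ and all weights $w_0,\dots,w_{n-1}$ (not necessarily distinct), the following are equivalent:
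\begin{enumerate}
\item[\rm(a)] $\sum_{i<n}w_i(k)<k$ for infinitely many $k$;
\item[\rm(b)] $\prod_{i<n}X_{w_i}$ is mH-separable;
\item[\rm(c)] $\prod_{i<n}X_{w_i}$ is M-separable.
\end{enumerate}
\end{theorem}

\begin{corollary}[ZFC]\label{cor}
The following exist among countable zero-dimensional Hausdorff spaces.
\begin{enumerate}
\item[\rm(1)] For each $n\ge1$, a space $X$ such that $X,X^2,\dots,X^n$ are mH-separable and $X^{n+1}$ is not M-separable. In particular, there is an M-separable space whose square is not M-separable.
\item[\rm(2)] A family of $\mathfrak c$ spaces, each mH-separable in all finite powers, such that no product of two distinct members is M-separable.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $w(k)=\lceil k/(n+1)\rceil$. Then $nw(k)<k$ for all large $k$, while $(n+1)w(k)\ge k$ for all $k$. For (2), put $w_A(k)=0$ for $k\in A$ and $w_A(k)=k$ otherwise. Let $A$ range over an almost disjoint family of $\mathfrak c$ infinite subsets of $\N$.
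\end{proof}

So neither M-separability nor mH-separability is finitely productive in any model of ZFC. By the results quoted above, the two factors of a countable ZFC counterexample cannot both be Fr\'echet, and cannot both be H-separable. Our second theorem shows that they cannot both have countable fan tightness either.

\begin{theorem}\label{miller}
In the Miller model, the product of two countable spaces with countable fan tightness has countable fan tightness, and hence is M-separable.
\end{theorem}

The proof of Theorem~\ref{main} is self-contained. The proof of Theorem~\ref{miller} uses three published facts, stated in Section~\ref{sec:miller}.

\subsection*{The method}

Zdomskyy \cite{Z05} assigns to a countable open cover $u$ of a space $T$ the semifilter generated by the traces $I(t)=\{U\in u:t\in U\}$, $t\in T$. This semifilter inherits covering properties from $T$, and selection problems become questions about it as a subspace of the Cantor set.

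Similar traces arise for a space $T$ that parametrizes basic open sets of a countable space $Z$. A dense set $D\subseteq Z$ gives a cover of $T$ indexed by $D$. The trace of a parameter is the intersection of $D$ with the corresponding basic open set.

Our parameter spaces are powers of the irrationals. They are not Menger, and this is responsible for the failure of M-separability in products. However, when (a) holds, each \emph{fixed} decreasing sequence of dense sets gives covers of a $\sigma$-compact enlargement of $T$, and this suffices for a selection. The enlargement depends on the sequence. We force it to exist by attaching finite combinatorial labels to the points of the space.

\section{A semifilter criterion}\label{sec:crit}

We first recall the standard reduction to decreasing sequences (see \cite{GS}).

\begin{lemma}\label{decr}
Let $(A_j)_{j\in\omega}$ be a sequence of sets, and let $F_m\subseteq\bigcup_{j\ge m}A_j$ be finite for each $m$. Then there are finite sets $G_j\subseteq A_j$ with $\bigcup_jG_j=\bigcup_mF_m$. In particular, every mH-separable space is M-separable.
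\end{lemma}

\begin{proof}
Put $G_j=A_j\cap\bigcup_{m\le j}F_m$.
\end{proof}

For a countable set $Z$, identify $\mathcal P(Z)$ with $2^Z$. Given a decreasing sequence $\mathcal D=(D_m)_{m\in\omega}$ of subsets of $Z$, put
\[
\mathcal D^\perp=\{A\subseteq Z: A\cap D_m\ne\emptyset\text{ for all }m\}.
\]
When the $D_m$ are nonempty and have empty intersection, this is the dual, in the sense of \cite{Z05}, of the semifilter they generate.

\begin{lemma}\label{crit}
Let $\mathcal D=(D_m)$ be a decreasing sequence of dense subsets of a countable space $Z$. Suppose that some $\sigma$-compact family $\mathcal H\subseteq\mathcal D^\perp$ contains a base of $Z$. Then there are finite sets $F_m\subseteq D_m$ such that every nonempty open set meets all but finitely many $F_m$.
\end{lemma}

\begin{proof}
Write $\mathcal H$ as an increasing union of compact sets $\mathcal H_m$. The open sets $\{A\subseteq Z:z\in A\}$, for $z\in D_m$, cover $\mathcal H_m$. So some finite $F_m\subseteq D_m$ meets every member of $\mathcal H_m$. Every nonempty open set contains a member of some $\mathcal H_l$, and therefore meets $F_m$ for all $m\ge l$.
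\end{proof}

\section{The spaces}

Let $K=\mathcal P(\omega)$ be the Cantor space, and put
\[
Q=[\omega]^{<\omega},\qquad P=K\setminus Q,\qquad K_m=\{q\subseteq\omega:|q|\le m\}.
\]
Each $K_m$ is a compact subset of $Q$, and $P$ is dense in $K$. Let $C$ be the countable set of all continuous functions $K\to\{0,1\}$. Fix an ordering $\prec$ of $Q$ of type $\omega$. For $A,B\subseteq Q$, write $A\prec B$ if every element of $A$ precedes every element of $B$.

Define integers $b_k,d_k$ for $k\in\N$ recursively by
\[
b_k=\sum_{1\le j<k}j^3d_j,\qquad d_k=kb_k+1.
\]
A \emph{$k$-label} is either the empty sequence or a sequence $L=(s_j)_{j<kd_k}$ of functions, called \emph{blocks}, such that
\begin{itemize}
\item each $s_j$ maps a nonempty subset of $Q$ of size at most $k$ into $\{0,1\}$;
\item $\dom s_0\prec\dom s_1\prec\dots\prec\dom s_{kd_k-1}$.
\end{itemize}
We say that a block \emph{meets} a set if its domain does. For $f\in C$, let $\err(f,L)$ be the number of blocks of $L$ that $f$ does not extend.

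Let $\Lambda_k$ be the countable set of all $k$-labels, with the discrete topology. Let $\Lambda$ be the countable set of those $\lambda\in\prod_{k\in\N}\Lambda_k$ for which $\lambda(k)$ is empty for all but finitely many $k$. For a weight $w$, define
\[
X_w=\bigl\{(\lambda,f)\in\Lambda\times C:\ \err(f,\lambda(k))\le w(k)d_k+b_k\text{ for all }k\in\N\bigr\}.
\]
Give $X_w$ the topology induced by the map
\[
(\lambda,f)\longmapsto(\lambda,f\res P)\in\Bigl(\prod_{k\in\N}\Lambda_k\Bigr)\times\{0,1\}^P,
\]
where the target has the product topology. This map is injective because $P$ is dense in $K$. Hence $X_w$ is a countable zero-dimensional Hausdorff space. Note that the labels constrain the values of $f$ on $Q$, while the topology uses its values on $P$.

In the next two sections we fix weights $w_0,\dots,w_{n-1}$ and put
\[
Z=\prod_{i<n}X_{w_i}.
\]
We write a point of $Z$ as $(\lambda,f)$, where $\lambda=(\lambda_i)_{i<n}$, $f=(f_i)_{i<n}$ and $(\lambda_i,f_i)\in X_{w_i}$. For $a=(\alpha,g)\in Z$, $r\in\N$ and a finite set $S\subseteq K$, let
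\[
N(a,r,S)=\bigl\{(\lambda,f)\in Z:\ \lambda_i(k)=\alpha_i(k)\text{ and }f_i\res S=g_i\res S\text{ for all }i<n,\ k\le r\bigr\}.
\]
If $S\subseteq P$, this is an open neighbourhood of $a$. The sets $N(a,r,S)$ with $S\subseteq P$ and $1\le|S|\le r$ form a neighbourhood base at $a$. We shall also use sets $S$ that meet $Q$, and then $N(a,r,S)$ need not be open.

\section{Proof that (a) implies (b)}

Assume (a). Let $\mathcal D=(D_m)$ be a decreasing sequence of dense subsets of $Z$.

\begin{lemma}\label{key}
For every $a\in Z$ and $r\in\N$ there is a finite set $R\subseteq Q$ such that $N(a,r,S)\in\mathcal D^\perp$ whenever $S\subseteq K\setminus R$ and $|S|\le r$.
\end{lemma}

\begin{proof}
Write $a=(\alpha,g)$. Call $S\subseteq K$ \emph{bad} if $|S|\le r$ and $N(a,r,S)$ is disjoint from some $D_m$. Every bad set meets $Q$, since $N(a,r,S)$ is nonempty and open when $S\subseteq P$.

Suppose the lemma fails. Then every finite initial segment of $(Q,\prec)$ is disjoint from some bad set. So we can recursively choose bad sets $S_0,S_1,\dots$ with
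\[
S_0\cap Q\prec S_1\cap Q\prec\cdots.
\]
By (a), choose $k>\max\{r,n\}$ with $\sum_{i<n}w_i(k)\le k-1$. Since $\mathcal D$ is decreasing, there is a single $m$ such that
\begin{equation}\label{miss}
D_m\cap N(a,r,S_j)=\emptyset\qquad\text{for all }j<kd_k.
\end{equation}

For each $i<n$, the sequence
\[
L_i=\bigl(g_i\res(S_j\cap Q)\bigr)_{j<kd_k}
\]
is a $k$-label, and $\err(g_i,L_i)=0$. Let $\alpha'_i$ be obtained from $\alpha_i$ by replacing its $k$-th entry with $L_i$. Then $a'=(\alpha',g)$ belongs to $Z$. Put $S'=P\cap\bigcup_{j<kd_k}S_j$. The set $N(a',k,S')$ is nonempty and open, so it contains a point $(\lambda,f)\in D_m$.

We have $\lambda_i(k)=L_i$ for all $i<n$. The definition of the spaces $X_{w_i}$ therefore gives
\[
\sum_{i<n}\err(f_i,L_i)\le\sum_{i<n}\bigl(w_i(k)d_k+b_k\bigr)\le(k-1)d_k+nb_k<kd_k.
\]
So there is $j<kd_k$ such that, for every $i<n$, the function $f_i$ extends the $j$-th block of $L_i$. In other words, $f_i$ and $g_i$ agree on $S_j\cap Q$. They also agree on $S_j\cap P$, which is contained in $S'$. Finally, $\lambda_i(l)=\alpha'_i(l)=\alpha_i(l)$ for $l\le r$. Thus $(\lambda,f)\in D_m\cap N(a,r,S_j)$, contradicting \eqref{miss}.
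\end{proof}

For each $a=(\alpha,g)\in Z$ and $r\in\N$, fix a set $R_{a,r}$ as in Lemma~\ref{key}. Consider the map
\[
\Phi_{a,r}\colon K^r\to\mathcal P(Z),\qquad
\Phi_{a,r}(x_1,\dots,x_r)=N(a,r,\{x_1,\dots,x_r\}).
\]
This map is continuous. Indeed, for a fixed $z=(\lambda,f)\in Z$, the set of tuples whose image contains $z$ is either empty or the $r$-th power of the clopen set $\{x\in K:f_i(x)=g_i(x)\text{ for all }i<n\}$.

Since $R_{a,r}$ is finite, $(K\setminus R_{a,r})^r$ is $\sigma$-compact. As $Z$ is countable, the family
\[
\mathcal H=\bigcup_{a\in Z}\ \bigcup_{r\in\N}\Phi_{a,r}\bigl[(K\setminus R_{a,r})^r\bigr]
\]
is $\sigma$-compact. By Lemma~\ref{key}, $\mathcal H\subseteq\mathcal D^\perp$. Since $P\subseteq K\setminus R_{a,r}$ for all $a$ and $r$, the family $\mathcal H$ contains a base of $Z$. Lemma~\ref{crit} now gives the required selection from $\mathcal D$. Hence $Z$ is mH-separable. \qed

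\section{Proof that (c) implies (a)}

We need a division lemma. Its proof is the classical moving-knife argument from fair division (cf.\ \cite{DS}).

\begin{lemma}\label{knife}
Let $d,k\ge1$, and let $I$ be a final segment of $(Q,\prec)$. Let $L_1,\dots,L_k$ be labels, each having at most $kd$ blocks that meet $I$. Then $I$ can be partitioned into sets $I_1,\dots,I_k$, possibly empty, such that $I_l$ meets at most $d$ blocks of $L_l$ for each $l$.
\end{lemma}

\begin{proof}
We use induction on $k$, with $d$ fixed. If some $L_l$ has at most $d$ blocks meeting $I$, put $I_l=I$ and let the other pieces be empty. This includes the case $k=1$.

Otherwise, for each $l$, list in order the blocks of $L_l$ that meet $I$. Let $q_l$ be the least element of $I$ in the domain of the $(d+1)$-st of them. Choose $l$ with $q_l$ largest, and put
\[
I_l=\{q\in I:q\prec q_l\}.
\]
This set meets exactly $d$ blocks of $L_l$. For $l'\ne l$, the first $d$ blocks of $L_{l'}$ that meet $I$ lie strictly below $q_{l'}$, and $q_{l'}\preceq q_l$. So at most $(k-1)d$ blocks of $L_{l'}$ meet the final segment $I\setminus I_l$. Apply the induction hypothesis to this segment and the remaining $k-1$ labels.
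\end{proof}

Assume that (a) fails. Fix $k_0\ge n$ such that $\sum_{i<n}w_i(k)\ge k$ for all $k\ge k_0$. Define
\begin{align*}
W&=\{(\lambda,f)\in Z:\ \lambda_i(k)\text{ is empty for all }i<n\text{ and }k<k_0\},\\
E_m&=\Bigl\{(\lambda,f)\in W:\ \prod_{i<n}f_i(q)=0\text{ for all }q\in K_m\Bigr\}.
\end{align*}
The set $W$ is open in $Z$.

\begin{lemma}\label{dense}
Each $E_m$ is dense in $W$.
\end{lemma}

\begin{proof}
Let $a=(\alpha,g)\in W$, and let $S\subseteq P$ be finite. It suffices to find $f$ such that $(\alpha,f)\in E_m$ and $f_i\res S=g_i\res S$ for all $i<n$. Such a point lies in $N(a,r,S)$ for every $r$.

\smallskip\noindent
\emph{Step 1: discarding blocks.} Fix $k\ge k_0$. Let $B_k$ be the union of the domains of all blocks of the labels $\alpha_i(j)$ with $i<n$ and $j<k$. These labels are empty for $j<k_0$, and $n\le j$ for $j\ge k_0$. Hence
\[
|B_k|\le\sum_{k_0\le j<k}n\cdot jd_j\cdot j\le b_k.
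\]
Choose integers $0\le v_i\le w_i(k)$ with $\sum_{i<n}v_i=k$. Apply Lemma~\ref{knife}, with $I=Q$ and $d=d_k$, to a list of $k$ labels consisting of $v_i$ copies of $\alpha_i(k)$ for each $i$. Uniting the pieces that belong to the same $i$, we obtain a partition
\[
Q=\bigcup_{i<n}I_{i,k}
\]
such that $I_{i,k}$ meets at most $w_i(k)d_k$ blocks of $\alpha_i(k)$.

Call a block of $\alpha_i(k)$ \emph{discarded} if it meets $B_k\cup I_{i,k}$. Otherwise say that it is \emph{kept by $i$ at level $k$}. The blocks of one label have disjoint domains, so
\begin{equation}\label{budget}
\text{at most }w_i(k)d_k+b_k\text{ blocks of }\alpha_i(k)\text{ are discarded.}
\end{equation}

Do this for all $k\ge k_0$. By the definition of $B_k$, blocks kept at different levels have disjoint domains, whichever indices keep them. So the finitely many blocks kept by a given $i$ have pairwise disjoint domains, all contained in $Q$. Let $t_i$ be the union of these blocks and of $g_i\res S$. It is a finite partial function from $K$ to $\{0,1\}$. We claim that
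\begin{equation}\label{nocommon}
Q\cap\bigcap_{i<n}\dom t_i=\emptyset.
\end{equation}
Suppose that $q$ belongs to this set. Then every $i<n$ keeps a block whose domain contains $q$. All these blocks must have the same level $k$. But $q\in I_{i,k}$ for some $i$, and that $i$ keeps no such block at level $k$. This proves \eqref{nocommon}.

\smallskip\noindent
\emph{Step 2: extending to continuous functions.} Let $T=\bigcup_{i<n}\dom t_i$, a finite subset of $K$. Choose pairwise disjoint clopen sets $O_x\ni x$, for $x\in T$, such that $O_x\cap K_m=\emptyset$ whenever $x\in P$. This is possible because $K_m$ is closed and disjoint from $P$. Let $f_i$ take the constant value $t_i(x)$ on $O_x$ for each $x\in\dom t_i$, and the value $0$ elsewhere.

Then $f_i\in C$ and $f_i$ extends $t_i$. In particular $f_i\res S=g_i\res S$. By \eqref{budget}, $(\alpha_i,f_i)\in X_{w_i}$, so $(\alpha,f)\in W$.

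Let $q\in K_m$. If $q$ lies in no $O_x$, then every $f_i$ vanishes at $q$. If $q\in O_x$, then $x\in Q$. By \eqref{nocommon} there is $i$ with $x\notin\dom t_i$, and then $f_i(q)=0$. Hence $(\alpha,f)\in E_m$.
\end{proof}

\begin{lemma}\label{nosel}
If $F_m\subseteq E_m$ is finite for each $m$, then some nonempty open subset of $W$ is disjoint from $\bigcup_mF_m$.
\end{lemma}

\begin{proof}
Each function in $C$ depends on only finitely many coordinates. So there are integers $l_0<l_1<\cdots$ such that
\[
f_i(x)=f_i\bigl(x\cap[0,l_m)\bigr)\qquad\text{for all }x\in K,\ i<n\text{ and }(\lambda,f)\in F_m.
\]
Let $p=\{l_m:m\in\omega\}$, an element of $P$. The set $p\cap[0,l_m)$ has $m$ elements, so it belongs to $K_m$. Therefore $\prod_{i<n}f_i(p)=0$ for every $m$ and every $(\lambda,f)\in F_m$. Thus the open set
\[
\{(\lambda,f)\in W: f_i(p)=1\text{ for all }i<n\}
\]
misses every $F_m$. It is nonempty, since it contains the point whose labels are all empty and whose functions are all constantly $1$.
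\end{proof}

By Lemma~\ref{dense}, the sets $E_m\cup(Z\setminus W)$ are dense in $Z$. By Lemma~\ref{nosel}, no selection of finite subsets of these sets has dense union. So $Z$ is not M-separable, and (c) implies (a). Since (b) implies (c) by Lemma~\ref{decr}, Theorem~\ref{main} is proved. \qed

\section{Countable fan tightness in the Miller model}\label{sec:miller}

The Miller model is the extension of a model of GCH by the countable support iteration of Miller forcing of length $\omega_2$. It satisfies $\mathfrak u=\omega_1<\mathfrak g=\omega_2$. We use the following facts about it.

\begin{enumerate}
\item[(M1)] Some free ultrafilter $\mathcal U$ on $\omega$ has a base $\mathcal B$ of size $\omega_1$. For every free ultrafilter $\mathcal V$ on $\omega$ there is a finite-to-one $\varphi\colon\omega\to\omega$ with $\varphi(\mathcal U)=\varphi(\mathcal V)$. See \cite{BS} and \cite[Sections 9 and 11]{Bl}.

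\item[(M2)] For any $\omega_1$ functions $h_\xi\in\omega^\omega$ there is $h\in\omega^\omega$ such that $\{m:h_\xi(m)\le h(m)\}\in\mathcal U$ for every $\xi$. This follows from the inequality $\mathfrak b(\mathcal U)\ge\mathfrak g$ of Blass and Mildenberger; see \cite[Proposition~1]{Z05}.

\item[(M3)] Let $T$ be a Menger subspace of the Cantor space. Suppose that to every countable $\mathcal C\subseteq T$ we assign a set $R(\mathcal C)\supseteq\mathcal C$ that is an intersection of at most $\omega_1$ open sets. Then at most $\omega_1$ of the sets $R(\mathcal C)$ suffice to cover $T$. This is due to Zdomskyy \cite{Z18}, who proves that Menger subspaces are ``weakly $G_{\omega_1}$-concentrated'' in this model. We need it only for compact $T$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{miller}]
Let $X$ and $Y$ be countable spaces with countable fan tightness. Let $(x,y)\in\bigcap_m\overline{E_m}$, where $E_m\subseteq X\times Y$. By Lemma~\ref{decr}, we may assume that the sequence $(E_m)$ is decreasing. Choose an ultrafilter $\mathcal W$ on $X\times Y$, possibly principal, that contains every $E_m$ and every neighbourhood of $(x,y)$.

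\medskip\noindent
\textbf{Claim.} \emph{For every decreasing sequence $(D_m)$ in $\mathcal W$ there are finite sets $F_m\subseteq D_m$ such that, for all neighbourhoods $U$ of $x$ and $V$ of $y$,}
\[
\{m:F_m\cap(U\times Y)\ne\emptyset\}\in\mathcal U
\quad\text{and}\quad
\{m:F_m\cap(X\times V)\ne\emptyset\}\in\mathcal U.
\]

By symmetry it suffices to arrange the first condition, since two selections can be united. The point $x$ is in the closure of the projection of each $D_m$ to $X$. Partition $\omega$ into infinitely many infinite sets, and apply countable fan tightness of $X$ along each of them. Lifting the selected points to $D_m$, we obtain finite sets $H_m\subseteq D_m$ such that the trace
\[
I(U)=\{m:H_m\cap(U\times Y)\ne\emptyset\}
\]
is infinite for every neighbourhood $U$ of $x$. Since $I(U\cap U')\subseteq I(U)\cap I(U')$, all these traces belong to one free ultrafilter $\mathcal V$. Take $\varphi$ as in (M1).

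For $B\in\mathcal B$, choose $h_B\in\omega^\omega$ such that each interval $[m,h_B(m)]$ contains an entire fibre of $\varphi$ that meets $B$. By (M2), there is $h$ with $\{m:h_B(m)\le h(m)\}\in\mathcal U$ for all $B\in\mathcal B$. Put
\[
F_m=\bigcup_{m\le j\le h(m)}H_j\subseteq D_m.
\]
Given $U$, the set $\varphi^{-1}[\varphi[I(U)]]$ belongs to $\mathcal U$, so it contains some $B\in\mathcal B$. Every fibre of $\varphi$ that meets $B$ then meets $I(U)$. Thus $I(U)$ meets $[m,h_B(m)]$ for all $m$, and $F_m$ meets $U\times Y$ whenever $h_B(m)\le h(m)$. This proves the claim.

\medskip
Let $T=\mathcal P(X)\times\mathcal P(Y)$, which is homeomorphic to a compact subspace of the Cantor space. Say that a pair $(A,A')\in T$ \emph{decides} a set $D\subseteq X\times Y$ if each of $A\times Y$ and $X\times A'$ either contains $D$ or is disjoint from $D$.

Let $\mathcal C\subseteq T$ be countable. As $\mathcal W$ is an ultrafilter, there is a decreasing sequence of sets $D_m\in\mathcal W$, with $D_m\subseteq E_m$, such that each member of $\mathcal C$ decides all but finitely many $D_m$. Let $F^{\mathcal C}_m\subseteq D_m$ be given by the claim, and put
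\[
R(\mathcal C)=\bigl\{t\in T:\{m:t\text{ decides }F^{\mathcal C}_m\}\in\mathcal U\bigr\}.
\]
Then $\mathcal C\subseteq R(\mathcal C)$. A subset of $\omega$ belongs to $\mathcal U$ if and only if it meets every member of $\mathcal B$, so
\[
R(\mathcal C)=\bigcap_{B\in\mathcal B}\ \bigcup_{m\in B}\{t\in T:t\text{ decides }F^{\mathcal C}_m\}.
\]
Each $F^{\mathcal C}_m$ is finite, so this is an intersection of $\omega_1$ open sets.

By (M3), there are countable sets $\mathcal C_\xi\subseteq T$, for $\xi<\omega_1$, with $T=\bigcup_\xi R(\mathcal C_\xi)$. Enumerating the countable set $X\times Y$ and applying (M2), we find finite sets $G_m\subseteq E_m$ such that
\[
\{m:F^{\mathcal C_\xi}_m\subseteq G_m\}\in\mathcal U\qquad\text{for every }\xi<\omega_1.
\]

Let $U$ and $V$ be neighbourhoods of $x$ and $y$, and choose $\xi$ with $(U,V)\in R(\mathcal C_\xi)$. For $\mathcal U$-many $m$, the set $F^{\mathcal C_\xi}_m$ meets both $U\times Y$ and $X\times V$, is decided by $(U,V)$, and is contained in $G_m$. For any such $m$,
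\[
\emptyset\ne F^{\mathcal C_\xi}_m\subseteq G_m\cap(U\times V).
\]
Hence $(x,y)\in\overline{\bigcup_mG_m}$, as required.
\end{proof}

\end{document}
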